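# On the Euler characteristic and the Betti numbers of a complete intersection of real quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Petrovsky–Oleinik–Kharlamov inequality is asymptotically sharp, on both sides, for regular complete intersections of any fixed number of real quadrics in $\mathbb P^N$. The number of quadrics may even grow as $o(N^{1/4})$. For even-dimensional intersections of three quadrics, we also find the asymptotics of the maximal $i$-th Betti number as $i\to\infty$: it is $\frac7{16}N^2$ below the middle dimension and $\frac78N^2$ in the middle dimension.

## 1. Introduction

### 1.1. The problem and the principal results

Two classical inequalities restrict the real part $V_{\mathbb R}$ of a nonsingular real projective variety $V$. The first is the Smith inequality
$$b_*(V_{\mathbb R})\le b_*(V).\tag{1}$$
The second applies when $\dim V=2m$. It is due to Petrovsky and Oleinik [20], [21] and, in its final form, to Kharlamov [14] (see also [8]):
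$$2-h^{m,m}(V)\le\chi(V_{\mathbb R})\le h^{m,m}(V).\tag{2}$$
A basic question is whether these bounds can be improved for varieties of a given multidegree. For (2), Petrovsky [20] proved sharpness in the case of double planes, and Khovanskii [15] proved the sharpness of an analogue for polynomial vector fields. In higher dimensions, primitive patchworking does not help, because it produces varieties whose real Euler characteristic equals the signature [4].

We study this question for regular complete intersections $V\subset\mathbb P^N$ of $r+1$ real quadrics. Their dimension is $n=N-r-1$. Let $B^i_r(N)$ and $B^*_r(N)$ be the maxima of $b_i(V_{\mathbb R})$ and $b_*(V_{\mathbb R})$ over all such $V$. The following is known.

- For fixed $r$, the growth of $B^*_r(N)$ is polynomial [2], and $B^*_r(N)=O(N^r)$ for $r\ge1$, see [17], [3].
- For three quadrics, the bound (1) is sharp asymptotically (Degtyarev, Itenberg and Kharlamov [7]), and maximal intersections were constructed by Krasnov [16].
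- The number $B^0_2(N)$ lies between $\frac9{32}N^2+O(N)$ and $\frac38N^2+O(N)$, see [7], [19].

The results on three quadrics rest on Dixon's theorem [10] that every nonsingular plane curve is the spectral curve of a net. There is no such theorem for four or more quadrics. Our principal result holds for any number of them.

**Theorem 1.1.** *Let $r\ge1$ and $N-r-1=2m\ge0$. Let $h^{m,m}$ be the middle Hodge number of a regular complete intersection of $r+1$ quadrics in $\mathbb P^N$. Then every even integer $e$ with*
$$|e|\le\Bigl(1-\frac{50\,r^2}{\sqrt N}\Bigr)h^{m,m}$$
*is the Euler characteristic of the real part of a regular complete intersection of $r+1$ real quadrics in $\mathbb P^N$.*

Odd values do not occur, so the theorem asymptotically describes the whole range of $\chi(V_{\mathbb R})$. For fixed $r$ one has
$$h^{m,m}=\kappa_rN^r+O(N^{r-1}),\qquad \kappa_r=\frac1{2^r\,r!}\binom{2r}{r}.$$
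For $r=2$, asymptotic sharpness can also be extracted from Petrovsky's curves and [7]. To our knowledge it is new for every $r\ge3$.

The proof moves one quadric in a pencil and counts critical points. We arrange that almost $h^{m,m}$ of them have Morse indices of the same parity and critical values in one short interval. Crossing this interval takes $\chi(V_{\mathbb R})$ almost from one end of (2) to the other. The use of a sum of functions of separate variables with few critical levels is borrowed from Chmutov [6]. We replace his Chebyshev polynomials with rational functions, which have twice as many critical points for a given degree and can be realized by quadrics.

**Corollary 1.2.** *For fixed $r\ge2$, one has*
$$\kappa_rN^r-O(N^{r-1/2})\le B^*_r(N)\le\frac{2^{r-1}}{r!}N^r+O(N^{r-1}).$$
*The ratio of the two leading coefficients is at most $\sqrt r$.*

| $r$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
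| $\kappa_r$ | $3/4$ | $5/12$ | $35/192$ | $21/320$ |
| $2^{r-1}/r!$ | $1$ | $2/3$ | $1/3$ | $2/15$ |

Itenberg and Viro have announced that (1) is sharp in every multidegree (see [7], [13]). We know of no published proof that covers an arbitrary number of quadrics.

Together, (1) and (2) bound each individual Betti number. For three quadrics, this bound is asymptotically exact as soon as $i\to\infty$, however slowly.

**Theorem 1.3.** *Let $N=2m+3$. For every $\varepsilon>0$ there is $i_0$ such that, for all sufficiently large $m$,*
$$\Bigl(\frac7{16}-\varepsilon\Bigr)N^2\le B^i_2(N)\le\frac7{16}N^2+O(N),\qquad i_0\le i<m.$$
*Furthermore, $B^m_2(N)=\bigl(\frac78+o(1)\bigr)N^2$.*

The lower bound comes from the following statement on plane curves. It puts the ovals of Brugallé's curves [5] inside a nest whose depth falls short of the maximum $d/2$ by a constant.

**Theorem 1.4.** *For every $\varepsilon>0$ there is $i_0$ with the following property. For each sufficiently large even $d$ and each parity, some nonsingular real plane curve of degree $d$ has at least $(\frac7{16}-\varepsilon)d^2$ ovals whose depths have that parity and are at least $\frac d2-1-i_0$.*

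We do not determine the asymptotics of the number of components $B^0_2(N)$; see Section 6.3.

### 1.2. Conventions

Homology and cohomology are taken with coefficients in $\mathbb Z_2$, and $b_*$ is the total Betti number. An intersection is *regular* if the differentials of its equations are independent at each of its complex points. The *depth* of an oval is one plus the number of ovals surrounding it. The depth of a component of the complement of a curve is the number of ovals surrounding that component.

### 1.3. Plan of the paper

In §2 we compute the Hodge numbers. In §3 we express the variation of $\chi(V_{\mathbb R})$ in a pencil in terms of a Lagrange function. The main construction and the proofs of Theorem 1.1 and Corollary 1.2 occupy §4. Theorems 1.3 and 1.4 are proved in §5, which is independent of §§3 and 4. Remarks and open questions are collected in §6.

## 2. Hodge numbers

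### 2.1. Hirzebruch's formula (see [9])

The integral cohomology of a regular complete intersection is torsion free. Outside the middle dimension, its Betti numbers are those of a projective space. Let $h_0^{p,q}=h^{p,q}-\delta_{pq}$ refer to an intersection of dimension $p+q$ and multidegree $(d_0,\dots,d_r)$. Then
$$\sum_{p,q}h_0^{p,q}y^pz^q=\frac1{(1+y)(1+z)}\left[\prod_{i=0}^r\frac{(1+y)^{d_i}-(1+z)^{d_i}}{y(1+z)^{d_i}-z(1+y)^{d_i}}-1\right].$$
If all $d_i=2$, each factor of the product equals
$$\frac{2+y+z}{1-yz}=1+\frac{(1+y)(1+z)}{1-yz}.$$
Summing a geometric progression gives
$$\sum_{p,q}h_0^{p,q}y^pz^q=\sum_{j=0}^r\frac{(2+y+z)^j}{(1-yz)^{j+1}}.\tag{3}$$

### 2.2. The estimates

**Lemma 2.1.** *Let $V$ be a regular complete intersection of $r+1$ quadrics in $\mathbb P^N$, with $r\ge1$.*

1. *If $n=2m$, then $h^{m,m}\le\kappa_r(N+r+1)^r+1$.*
2. *For fixed $r$ and $p+q=n$, one has $h^{p,q}=\binom{2r}{r+p-q}\frac{N^r}{2^rr!}+O(N^{r-1})$.*
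3. *For fixed $r\ge2$, one has $b_*(V)=\frac{2^{r-1}}{r!}N^r+O(N^{r-1})$ (cf. [3]).*

*Proof.* A monomial $y^az^b$ of $(2+y+z)^j$ contributes to the coefficient of $y^pz^q$ in (3) only if $p-a=q-b\ge0$. It does so with the factor $\binom{p-a+j}{j}$. The sum of the coefficients of all monomials with $a-b=k$ is the coefficient of $y^k$ in $(2+y+y^{-1})^j$, which is $\binom{2j}{j+k}$. Hence
$$h_0^{m,m}\le\sum_{j=0}^r\binom{2j}j\binom{m+j}j\le\binom{2r}r\binom{m+r+1}r.$$
Since $m+r+1=\frac12(N+r+1)$, this proves the first statement.

For the second, only $|p-q|\le r$ matters. Then $p=\frac12N+O(1)$, and the leading term comes from $j=r$. The third statement follows by summation, since the numbers $\binom{2r}{k}$ with $k$ of a given parity add up to $2^{2r-1}$. ∎

We will also use the standard estimate $\binom{2r}r\ge4^r/(2\sqrt r)$, in the form
$$\frac{2^r}{r!}\le2\sqrt r\,\kappa_r.\tag{4}$$

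## 3. The Lagrange function

### 3.1. Critical points

A *system* is a collection $q_0,\dots,q_r$ of real polynomials of degree at most $2$ in $u\in\mathbb R^N$. Its *Lagrange function* is
$$L(u,x)=q_0(u)+x_1q_1(u)+\dots+x_rq_r(u),\qquad x\in\mathbb R^r.$$
Conversely, any real polynomial of degree at most $2$ in $u$ and at most $1$ in $x$ is the Lagrange function of a system. The *sign* $\sigma(P)$ of a real nondegenerate critical point $P$ of $L$ is the sign of the Hessian determinant of $L$ at $P$, taken in all $N+r$ variables.

**Lemma 3.1** (cf. [18]). *The function $L$ has at most $2^r\binom Nr$ nondegenerate complex critical points.*

*Proof.* These points are isolated solutions of $N$ equations of bidegree $(1,1)$ and $r$ equations of bidegree $(2,0)$ on $\mathbb P^N\times\mathbb P^r$. By the bihomogeneous Bézout theorem, their number is at most the coefficient of $\alpha^N\beta^r$ in $(\alpha+\beta)^N(2\alpha)^r$. ∎

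### 3.2. The variation of the Euler characteristic

Homogenize all polynomials to degree $2$ and consider the subvarieties
$$Y=\{q_1=\dots=q_r=0\},\qquad V^c=Y\cap\{q_0-c=0\}$$
of $\mathbb P^N$. The intersection of $V^c$ with the hyperplane at infinity $H$ does not depend on $c$. Call the system *generic* if

- $Y$ and $V^c\cap H$ are regular, and
- the complex critical points of $q_0$ on $Y\smallsetminus H$ are nondegenerate and have distinct values.

Generic systems are dense. The first condition follows from Bertini's theorem, and the second is achieved by adding a small generic linear function to $q_0$. For a generic system, $V^c$ is regular unless $c$ is a critical value.

**Lemma 3.2.** *Consider a generic system with $n$ even, and let $c'<c''$ be real numbers that are not critical values. Then all critical points of $L$ are nondegenerate, and*
$$\chi(V^{c''}_{\mathbb R})-\chi(V^{c'}_{\mathbb R})=2(-1)^r\sum\sigma(P),$$
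*where the sum runs over the real critical points with $c'<L(P)<c''$. Moreover, every even integer between these two Euler characteristics equals $\chi(V^c_{\mathbb R})$ for some regular $V^c$.*

*Proof.* Since $Y$ is regular, the projection $(u,x)\mapsto u$ identifies the critical points of $L$ with those of $q_0$ on $Y\smallsetminus H$. It preserves reality and the critical values. At such a point, the Hessian form of $L$ is the orthogonal sum of the Hessian form of $q_0|_Y$ and $r$ hyperbolic planes. So it is nondegenerate, and at a real point of Morse index $\iota$ one has $(-1)^\iota=(-1)^r\sigma(P)$.

Let
$$W=\{(u,c)\in\mathbb P^N_{\mathbb R}\times[c',c'']\mid u\in V^c\}.$$
Away from $H$, this is the graph of $q_0$ over a part of $Y_{\mathbb R}$. Along $H$ it is smooth and $c$ is a submersion, because $V^c\cap H$ is regular. Thus $W$ is a compact manifold with boundary, $c$ is a Morse function on it, and
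$$\chi(W)=\chi(V^{c'}_{\mathbb R})+\sum(-1)^\iota.$$
As $\dim W$ is odd, we also have $2\chi(W)=\chi(V^{c'}_{\mathbb R})+\chi(V^{c''}_{\mathbb R})$. The formula follows.

Finally, $\chi(V^c_{\mathbb R})$ is even, since $V^c_{\mathbb R}$ bounds the part of $Y_{\mathbb R}$ where the quadratic form $q_0-c$ is negative. It changes by $0$ or $\pm2$ at each critical value. ∎

## 4. The construction

### 4.1. A rational function with three critical levels

Fix an integer $s\ge2$. For $\tau>1$, put
$$\beta(t)=\frac{2t}{1+t^2},\qquad R(t)=\sum_{j=1}^s\beta(\tau^{-j}t).$$

**Lemma 4.1.** *Assume that $\omega=2s/\sqrt\tau<1$. Then $R$ has exactly $4s-2$ real critical points, all nonzero and nondegenerate. The positive ones are $s$ maxima with values in $[1,1+\omega]$ and $s-1$ minima with values in $(0,\omega]$. The negative ones are symmetric to these.*

*Proof.* For $t>0$ one has $0<\beta(t)\le\min(1,2t,2/t)$, and $\beta(1)=1$. Consider the segment $[\tau^{j-1/2},\tau^{j+1/2}]$, $1\le j\le s$. On it, every term of $R$ except the $j$-th is at most $2/\sqrt\tau$, and at its ends the $j$-th term satisfies this bound too. So $R\le1+\omega$ on the segment, $R\le\omega$ at its ends, and $R(\tau^j)\ge1$.

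This gives a maximum inside each such segment and a minimum inside each $[\tau^j,\tau^{j+1}]$, $1\le j<s$, with the stated values. Since $R$ is odd, we have found $4s-2$ distinct zeros of $R'$. The numerator of $R'$ has degree at most $4s-2$, so these zeros are simple and there are no others. ∎

Choose $\tau$ so that $\omega<1/(8r)$. The *level* $\lambda(t)\in\{-1,0,1\}$ of a critical point $t$ is the integer nearest to $R(t)$. The numbers of critical points of levels $-1$, $0$, $1$ are
$$s,\qquad 2s-2,\qquad s.\tag{5}$$
Let $T$ be greater than all critical points. The positive critical points are maxima of level $1$ and minima of level $0$, and $t(t-T)<0$ at them. The negative ones are minima of level $-1$ and maxima of level $0$, and $t(t-T)>0$ at them. Hence, at every critical point,
$$\operatorname{sign}\bigl(t(t-T)R''(t)\bigr)=-(-1)^{\lambda(t)}.\tag{6}$$

### 4.2. Realization by quadrics

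**Proposition 4.2.** *Let $M\ge r$, $s\ge2$, and $M(2s+2)\le N$. There is a generic system whose Lagrange function has $\binom Mr(4s-2)^r$ distinguished real critical points $P$, each with an integer level $\lambda(P)$, such that*

1. *$|L(P)-\lambda(P)|<\frac14$;*
2. *all distinguished points of level $0$ have the same sign;*
3. *at least $\binom Mr\binom{2r}r(s-1)^r$ distinguished points have level $0$.*

*Proof.* Real nondegenerate critical points survive a small perturbation of the system, keeping their signs and changing their values only slightly. So it suffices to construct a system, possibly not generic, in which the distinguished points are nondegenerate.

The building block is
$$g(u,v;t)=\tfrac12t(v^2-u^2)-uv+2u.$$
As a function of $(u,v)$, it has Hessian determinant $-(1+t^2)$. Its only critical point is $u=2t/(1+t^2)$, $v=2/(1+t^2)$, and the critical value is $\beta(t)$.

Choose affine functions $l_1,\dots,l_M$ on $\mathbb R^r$ in general position: any $r$ of them have independent differentials, and no $r+1$ have a common zero. Put $t_a=Kl_a(x)$, where $K$ is a large constant. Name the $N$ coordinates $u_{aj},v_{aj},w_a,w_a'$, with $1\le a\le M$ and $1\le j\le s$, and call the remaining ones $z_k$. Define
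$$L=\sum_{a=1}^M\Bigl(\sum_{j=1}^sg(u_{aj},v_{aj};\tau^{-j}t_a)+\tfrac12t_aw_a^2+\tfrac12(t_a-T)w_a'^{\,2}\Bigr)+\tfrac12\sum_kz_k^2.$$
This is a Lagrange function. Its Hessian matrix $Q(x)$ with respect to the $N$ coordinates satisfies
$$\operatorname{sign}\det Q(x)=(-1)^{Ms}\prod_{a=1}^M\operatorname{sign}\bigl(t_a(t_a-T)\bigr).\tag{7}$$
Where $\det Q(x)\ne0$, we complete the square. After a translation of $\mathbb R^N$ depending smoothly on $x$,
$$L=\Phi(x)+\tfrac12\langle Q(x)\tilde u,\tilde u\rangle,\qquad \Phi(x)=\sum_{a=1}^MR(t_a).$$
So a nondegenerate critical point $x$ of $\Phi$ with $\det Q(x)\ne0$ gives a nondegenerate critical point $P$ of $L$, with
$$L(P)=\Phi(x),\qquad \sigma(P)=\operatorname{sign}\bigl(\det Q(x)\cdot\det\operatorname{Hess}\Phi(x)\bigr).\tag{8}$$

Fix a subset $S\subset\{1,\dots,M\}$ of $r$ elements. Let $x_S$ be the common zero of $l_a$, $a\in S$, and use $(t_a)_{a\in S}$ as coordinates on $\mathbb R^r$. For $b\notin S$, the function $t_b$ is the sum of the constant $Kl_b(x_S)\ne0$ and a linear form in these coordinates that does not depend on $K$. Hence, as $K\to\infty$, one has $|t_b|\to\infty$ uniformly on bounded sets of the coordinates. Since $R$, $R'$ and $R''$ vanish at infinity, on such sets
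$$\Phi\to\sum_{a\in S}R(t_a)\quad\text{in }C^2,$$
and $t_b(t_b-T)>0$ for all $b\notin S$ once $K$ is large.

The limit function has $(4s-2)^r$ nondegenerate critical points, namely the $r$-tuples $(t_a)$ of critical points of $R$. For large $K$, each of them gives a nearby nondegenerate critical point of $\Phi$ at which $\det Q\ne0$, and hence a critical point $P$ of $L$. In the original coordinates, its projection to $\mathbb R^r$ lies within $O(1/K)$ of $x_S$, so different sets $S$ give different points. These are the distinguished points. We put $\lambda(P)=\sum_{a\in S}\lambda(t_a)$.

Statement 1 holds for large $K$, since $r\omega<\frac18$. From (6), (7) and (8),
$$\sigma(P)=(-1)^{Ms}\prod_{a\in S}\operatorname{sign}\bigl(t_a(t_a-T)R''(t_a)\bigr)=(-1)^{Ms+r+\lambda(P)},$$
which gives statement 2. By (5), the number of points of level $0$ for a given $S$ is the constant term of $(sy+2s-2+sy^{-1})^r$. It is at least the constant term of $(s-1)^r(y+2+y^{-1})^r$, which is $(s-1)^r\binom{2r}r$. This gives statement 3. ∎

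### 4.3. Proof of Theorem 1.1

Put $h=h^{m,m}$, $\varepsilon=r^2/\sqrt N$ and $\eta=\sqrt{r/N}$, so that $\varepsilon=r^{3/2}\eta$. We may assume that $\varepsilon\le\frac1{50}$, as otherwise there is nothing to prove. Take
$$M=\bigl\lfloor\sqrt{rN}\bigr\rfloor,\qquad s=\Bigl\lfloor\frac N{2M}\Bigr\rfloor-1.$$
Then $r/M\le2\eta$, $M/N\le\eta\le\frac1{50}$, and $2s-2\ge N/M-6$. In particular, Proposition 4.2 applies. Set
$$\gamma=\frac{r!}{N^r}\binom Mr(2s-2)^r.$$
Since $r!\binom Mr\ge(M-r)^r$, we have
$$1\ge\gamma\ge\Bigl(1-\frac rM-\frac{6M}N\Bigr)^r\ge(1-8\eta)^r\ge1-8r\eta.$$

Let $A$ be the number of distinguished points of level $0$, and let $U$ be the number of critical points of $L$ that are not distinguished. Proposition 4.2 gives $A\ge\gamma\kappa_rN^r$. The distinguished points nearly exhaust the Bézout number: by Lemma 3.1 and (4),
$$U\le\frac{(2N)^r}{r!}-\binom Mr(4s-4)^r=(1-\gamma)\frac{(2N)^r}{r!}\le2\sqrt r\,(1-\gamma)\kappa_rN^r.$$
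Therefore
$$A-U\ge\bigl(1-8r\eta(1+2\sqrt r)\bigr)\kappa_rN^r\ge(1-24\varepsilon)\kappa_rN^r.$$
On the other hand, $\kappa_rN^r\ge N^r/r!\ge N$, so Lemma 2.1 gives
$$\frac h{\kappa_rN^r}\le\Bigl(1+\frac{2r}N\Bigr)^r+\frac1N\le1+\frac{5r^2}N\le1+\varepsilon.$$
Thus $A-U\ge(1-25\varepsilon)h$.

Choose noncritical values $c'$ and $c''$ close to $-\frac12$ and $\frac12$. The distinguished points with values between $c'$ and $c''$ are exactly those of level $0$, and they all have the same sign. By Lemma 3.2,
$$\bigl|\chi(V^{c''}_{\mathbb R})-\chi(V^{c'}_{\mathbb R})\bigr|\ge2(A-U)\ge2(1-25\varepsilon)h.$$
By (2), both Euler characteristics lie in $[-h,h]$. So one of them is at least $(1-50\varepsilon)h$, and the other is at most $-(1-50\varepsilon)h$. By Lemma 3.2 again, all even integers between them are attained. ∎

### 4.4. Proof of Corollary 1.2

The upper bound follows from (1) and Lemma 2.1, and the estimate of the ratio is (4). For even $n$, the lower bound follows from Theorem 1.1, since $b_*\ge|\chi|$.

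For odd $n$, take an intersection $V=Y\cap\{q=0\}\subset\mathbb P^{N-1}$ constructed above. Here $Y$ is regular and $q$ is a quadratic form. Add a homogeneous coordinate $w$ and replace $q$ with $q+w^2$, keeping the equations of $Y$. This gives a regular intersection $V'\subset\mathbb P^N$. The involution $w\mapsto-w$ of $V'_{\mathbb R}$ has fixed point set $V_{\mathbb R}$, so Smith's inequality for this involution gives $b_*(V'_{\mathbb R})\ge b_*(V_{\mathbb R})$. ∎

## 5. Intersections of three quadrics

In this section $N=2m+3$ and $d=N+1$.

### 5.1. Index functions (see [7, §§3.5 and 4.1], [1])

Let $C$ be a nonsingular real plane curve of degree $d$ with $C_{\mathbb R}\ne\varnothing$, and let $\tilde C\subset S^2$ be the preimage of $C_{\mathbb R}$. An *index function* is a locally constant map $\operatorname{ind}\colon S^2\smallsetminus\tilde C\to\mathbb Z$ that changes by $\pm1$ across $\tilde C$ and satisfies $\operatorname{ind}(-x)=d-\operatorname{ind}(x)$. Let $\Omega_j$ be the closure of $\{\operatorname{ind}\le j\}$.

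The real Dixon correspondence of [7] and Agrachev's spectral sequence give the following statement. The exceptional case in [7] does not arise, because $d$ is even.

**Theorem 5.1** ([7]). *For each index function there are a regular complete intersection $V$ of three real quadrics in $\mathbb P^N$ and a first quadrant spectral sequence*
$$E_2^{pq}=H^p(\Omega_{N-q})\Longrightarrow H^{p+q}(\mathbb P^N_{\mathbb R}\smallsetminus V_{\mathbb R}).$$

**Lemma 5.2.** *Let $0\le i\le m$ and $\delta_0=\frac d2-2-i=m-i$. Suppose that $C$ has $\nu$ ovals with depths in $\{\delta_0+1,\delta_0+3,\dots\}$. Then $B_2^i(N)\ge\nu-2$. If $i=m$, then $B_2^m(N)\ge2\nu-3$.*

*Proof.* Put $j=N-1-i=\frac d2+\delta_0$. The only possible differentials in Theorem 5.1 are $E_2^{0,q}\to E_2^{2,q-1}$, and their targets have dimension at most $1$. Hence
$$\dim H^{i+2}(\mathbb P^N_{\mathbb R}\smallsetminus V_{\mathbb R})\ge b_0(\Omega_{j-1})+b_1(\Omega_j)-1.$$
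The group on the left is $H_{N-i-2}(\mathbb P^N_{\mathbb R},V_{\mathbb R})$. Its dimension is at most $1+b_{N-3-i}(V_{\mathbb R})$, and $b_{N-3-i}(V_{\mathbb R})=b_i(V_{\mathbb R})$ by Poincaré duality. Thus
$$b_i(V_{\mathbb R})\ge b_0(\Omega_{j-1})+b_1(\Omega_j)-2.\tag{9}$$

We now choose the index function. Let $\varphi(\delta)=\delta$ for $\delta\le\delta_0$. For $\delta>\delta_0$, let $\varphi(\delta)=\delta_0-1$ if $\delta-\delta_0$ is odd and $\varphi(\delta)=\delta_0$ if it is even. The interior of each outermost oval lifts to two discs in $S^2$; call one positive and the other negative. Over a region of depth $\delta$, put $\operatorname{ind}=\frac d2+\varphi(\delta)$ in the positive discs and $\operatorname{ind}=\frac d2-\varphi(\delta)$ in the negative ones. Outside the discs, put $\operatorname{ind}=\frac d2$.

Each of the $\nu$ ovals is the outer boundary of a region. The positive lift of this region has index $j-1$, and all its neighbors have index $j$. So $b_0(\Omega_{j-1})\ge\nu$. If $\delta_0=0$, the negative lifts of the same regions are components of $S^2\smallsetminus\Omega_j$, and Alexander duality gives $b_1(\Omega_j)\ge\nu-1$. Both claims now follow from (9). ∎

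### 5.2. Proof of Theorem 1.4

Recall that an oval is *even* if it is surrounded by an even number of ovals.

**Theorem 5.3** (Brugallé [5]). *There are nonsingular real plane curves of degrees $2k$, $k\to\infty$, with $\bigl(\frac74-o(1)\bigr)k^2$ even ovals.*

We pull back one such curve by a polynomial map. As in Hilbert's construction [12], the new ovals lie along a conic. Polynomial substitutions of a similar kind are used in [11] and [19].

A *pit* of a function $f$ on the plane is a compact set $A$ such that $f>0$ on $\partial A$ and $f<0$ somewhere in $A$. A pit contains a component of $\{f<0\}$, and it remains a pit after a small perturbation of $f$.

**The initial polynomial.** Let $F_0$ define a curve of degree $2k$ with $p$ even ovals, and let $F_0$ be positive outside all ovals. Then $\{F_0\le0\}$ has $p$ components. At most $2k$ of them meet a generic line, which we take as the line at infinity. After a rescaling, $F_0(X,Y)$ has $p'=p-2k$ disjoint pits in the square $(-1,1)^2$.

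Put $\mu=2k+1$ and $F=F_0+G$, where $G$ is a small nonzero multiple of $\prod_{a=1}^{\mu}(Y-aX)$. Then $F$ has the same pits, and $G$ is its form of top degree. By Theorem 5.3, we can fix $k$ and $F$ so that $p'/\mu^2>\frac7{16}-\varepsilon$.

**The substitution.** Let $D=\lfloor(d-2)/(2\mu)\rfloor$. On the plane with the complex coordinate $\zeta$, put $\rho=|\zeta|^2$ and $\theta=\arg\zeta$. Let $T_D$ be the Chebyshev polynomial of degree $D$, and let $P(\rho)=\prod_{j=1}^D(\rho-j)$. For small $\alpha>0$, define
$$X=T_D\Bigl(\frac{\rho-1}\alpha\Bigr),\qquad Y=\alpha^{-D-1}\bigl(P(\rho)+\sqrt\alpha\,\operatorname{Re}\zeta^{2D}\bigr),\qquad f=F(X,Y).$$
Then $f$ is a real polynomial of degree at most $2D\mu\le d-2$. All limits below are taken as $\alpha\to0$ with $d$ fixed.

**The pits.** On the annulus $|\rho-1|\le\alpha$, use the coordinates $t=(\rho-1)/\alpha$ and $\theta$. There $X=T_D(t)$, and $\alpha^{D+1/2}Y\to\cos2D\theta$ in $C^1$. Divide the annulus into $D\cdot4D$ rectangles on which both $T_D(t)$ and $\cos2D\theta$ are monotone.

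In each rectangle, $X$ depends only on $t$ and runs once through $[-1,1]$. For fixed $t$ and small $\alpha$, the inequality $|Y|\le1$ holds only near the zero of $\cos2D\theta$, and there $Y$ runs monotonically through $[-1,1]$. So $(X,Y)$ maps a part of each rectangle diffeomorphically onto $(-1,1)^2$. Hence $f$ has $4D^2p'$ disjoint pits in the disc $\rho<\frac32$.

**The nest.** On the annulus $\frac32\le\rho\le D+\frac12$, one has $X\to+\infty$ and
$$\alpha\,\frac YX\to\frac{P(\rho)}{2^{D-1}(\rho-1)^D}\quad\text{in }C^1.$$
The limit has simple zeros at $\rho=2,\dots,D$. Therefore, near each of these $D-1$ circles, the equations $Y/X=c$ with $c=\frac12,\frac32,\dots,\mu+\frac12$ define disjoint graphs over the circle, ordered monotonically in $c$. On such a graph,
$$f=X^\mu\bigl(G(1,c)+o(1)\bigr),$$
and the sign of $G(1,c)$ alternates with $c$. We obtain $(D-1)\mu$ annuli with disjoint interiors that surround the disc $\rho\le\frac32$, and $f$ has opposite signs on the two boundary curves of each.

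On the circle $\rho=\frac32$, one has $|Y|\to\infty$ and $X/Y\to0$. Since $G(0,1)\ne0$, the function $f$ does not vanish on this circle.

**The curve.** Fix a small $\alpha$. Perturb $f$, keeping all these sign conditions, to the equation of a nonsingular projective curve $C'$ of degree $d-2$. Each of the annuli contains an oval of $C'$ surrounding the disc $\rho\le\frac32$. Each pit contains a component of $\{f<0\}$, whose outer boundary is an oval of depth greater than
$$(D-1)\mu\ge\tfrac d2-1-2\mu.$$
These $4D^2p'$ ovals are distinct. Their depths have the same parity, because the sign of a form of even degree alternates with the depth of the region.

Now add to $C'$ either the conic $\rho=-1$ or the conic $\rho=\frac32$. The union has no real singular points, so a small nonsingular perturbation of it has an isotopic real part. The first choice leaves the depths of our ovals unchanged, and the second increases them all by one. So both parities occur in degree $d$. Finally, $4D^2p'=(p'/\mu^2)d^2+O(d)$, and the theorem holds with $i_0=2\mu$. ∎

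### 5.3. Proof of Theorem 1.3

By (1), (2) and Lemma 2.1,
$$b_*(V_{\mathbb R})\le N^2+O(N),\qquad|\chi(V_{\mathbb R})|\le\tfrac34N^2+O(N).$$
So the sum of the numbers $b_i(V_{\mathbb R})$ over all $i$ of one parity is at most $\frac78N^2+O(N)$. This bounds $b_m$. For $i<m$, the sum contains the two equal terms $b_i$ and $b_{2m-i}$, whence $b_i\le\frac7{16}N^2+O(N)$.

For the lower bounds, let $i_0\le i\le m$. Take the curve of Theorem 1.4 for the parity of $\frac d2-1-i$, and apply Lemma 5.2. ∎

## 6. Concluding remarks

### 6.1. Exact sharpness

Inequality (2) is not always attained by intersections of quadrics. For $r=2$ and $N=5$, its upper end would require a K3 surface of degree $8$ whose real part consists of ten spheres, and there is none [7, §6.5]. We do not know the true order of the error term in Theorem 1.1, nor what happens when $r$ is proportional to $N$.

### 6.2. The parity of the depth

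In [7, §6.6], it is suggested that $B^i_2(N)$ agrees, up to a bounded error, with the maximal number of ovals of depth at least $[\frac12(N-1)]-i$ on a curve of degree $N+1$. For odd $N$ and large $i$, this count must take the parity of the depth into account.

Indeed, apply the construction of Section 5.2 to a Harnack curve, using the pits of both $F$ and $-F$ given by its empty ovals. It yields $(\frac12-\varepsilon)d^2$ ovals of depth $\frac d2-O(1)$, whereas $B^i_2(N)\le\frac7{16}N^2+O(N)$.

### 6.3. The number of components

The constant $i_0$ in Theorem 1.4 grows as $\varepsilon\to0$, so our method does not give the exact leading coefficient of $B^i_2(N)$ for a fixed $i$. Some dependence on $i$ is unavoidable, since $B^0_2(N)\le\frac38N^2+O(N)$ by [7] and $\frac38<\frac7{16}$. Whether the coefficient $\frac38$ is attained for $i=0$ is not decided here.
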